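# The 1-Laplacian with a total variation term: sign-changing data and arbitrary nonnegative measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latorre and Segura de León proved existence and comparison for the Dirichlet problem for $-\operatorname{div}(Du/|Du|)+|Du|=f$ with $0\le f\in L^1$. We go beyond both restrictions on the datum. For signed measures that do not charge sets of finite $\mathcal H^{N-1}$ measure, solvability is equivalent to a one-sided isoperimetric inequality. We also prove a comparison principle for sign-changing data. For every finite nonnegative measure we identify the limit of the solutions with mollified data, and we prove a quantitative comparison principle with a universal constant.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be bounded and open with Lipschitz boundary, and let $\mu$ be a finite signed Radon measure on $\Omega$. We study

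$$-\operatorname{div}\Big(\frac{Du}{|Du|}\Big)+|Du|=\mu\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$

Write $\mathcal H=\mathcal H^{N-1}$ and $T_k(t)=\max(-k,\min(t,k))$. Let $\mathcal Z$ be the set of vector fields $z$ on $\Omega$ with $\|z\|_\infty\le1$ whose divergence is a finite measure. We say that $z\in\mathcal Z$ *calibrates* $u\in BV(\Omega)$ on a Borel set $B$ if Anzellotti's pairing satisfies $(z,DT_ku)=|DT_ku|$ on $B$ for all $k>0$. We use the notion of solution of [LS2].

**Definition 1.** A function $u\in BV(\Omega)$ is a *solution* of (1) if its jump part $D^ju$ vanishes and some $z\in\mathcal Z$ calibrates $u$ on $\Omega$, with
$$-\operatorname{div}z+|Du|=\mu,\qquad u|_{\partial\Omega}=0 .$$
Replacing both equalities by $\le$ defines *subsolutions*, and replacing them by $\ge$ defines *supersolutions*.

### Known results

For $\mu=0$ the equation is the level set form of inverse mean curvature flow [HI]. Existence and uniqueness for nonnegative data were proved by Mazón and Segura de León in $L^q$, $q>N$ [MS], and by Latorre and Segura de León in $L^{N,\infty}$ [LS1]. The paper [LS2] gives existence and comparison for $0\le f\in L^1$. Uniqueness there must be understood among solutions bounded below; see §8(b).

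Later work treats $-\Delta_1u+g(u)|Du|=h(u)f$ with general, possibly singular, $g$ and $h$. See [BOP], [B] and the recent account in the introduction of [MOP]. The datum remains a nonnegative integrable function.

After the substitution $u\mapsto-u$, results for data of the other sign appear in [DS] (small $L^N$ data and examples of nonexistence) and [ADS] (multiplicity of unbounded solutions). Measure data for total variation functionals, without the gradient term, are treated in [S] and [FS].

To our knowledge, there has been no solvability criterion for (1) with sign-changing data, no theory for measure data, and no quantitative comparison estimate.

### New results

A measure is *diffuse* if it vanishes on all Borel sets of finite $\mathcal H$ measure. Every $f\in L^1(\Omega)$ is diffuse. A measure $\beta\ge0$ is *uniformly diffuse* if $\sup_x\beta(B_r(x))=o(r^{N-1})$ as $r\to0$. By Hölder's inequality, this holds for densities in $L^N(\Omega)$. We write $P(E)$ for the perimeter in $\mathbb R^N$, and identify a set of finite perimeter with its points of density one.

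**Theorem A.** *Let $\mu$ be a diffuse signed measure.*

1. *Problem (1) has a solution if and only if*
$$\mu(E)\ge-P(E)\quad\text{for every }E\subset\Omega\text{ of finite perimeter}. \tag{2}$$
*In that case it has a nonnegative solution.*
2. *Suppose that (2) is strict whenever $|E|>0$, and that $\mu^-$ is uniformly diffuse. Then $u_1\le u_2$ for every subsolution $u_1$ and every supersolution $u_2$ that is bounded below. In particular, there is exactly one solution bounded below.*
3. *With no further assumption on $\mu$, the problem with datum $\mu^+-\lambda\mu^-$ has at most one solution bounded below, for all but countably many $\lambda\ge0$.*

The main results of [LS2] are the case $0\le\mu\in L^1$ of parts 1 and 2.

Measures that are not diffuse can create jumps, and part of the datum can be lost in the limit of mollified problems. The next definition describes both effects. On an oriented rectifiable set, $u^\ell,u^r$ denote the two traces of $u$, and $z^\ell,z^r$ the two normal traces of $z$. The normal points from side $\ell$ to side $r$.

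**Definition 2.** Let $\mu\ge0$. A nonnegative $u\in BV(\Omega)$ with zero trace is a *relaxed solution* if there is $z\in\mathcal Z$ with the following properties.

* **(R1)** The field $z$ calibrates $u$ on $\Omega\setminus J_u$. On the jump set $J_u$, oriented so that $u^\ell<u^r$, one has $z^\ell=1$ $\mathcal H$-a.e.
* **(R2)** The *defect* $s=\mu+\operatorname{div}z-|Du|$ is nonnegative. It is concentrated on an $\mathcal H$-$\sigma$-finite Borel set $K$ on which $z$ is *saturated*, meaning that $-\operatorname{div}z\ge-\operatorname{div}\zeta$ on $K$ for every $\zeta\in\mathcal Z$.

Nonnegative solutions are exactly the relaxed solutions with $s=0$ and $D^ju=0$. Let $\rho_n\ge0$ be standard even mollifiers supported in $B_{1/n}$.

**Theorem B.** *Every finite measure $\mu\ge0$ has exactly one relaxed solution $u[\mu]$, and its defect $s$ is also unique. Moreover:*

1. *For all finite $\mu_1,\mu_2\ge0$,*
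$$\int_\Omega\Big|D\big[\big((e^{-u[\mu_2]}-e^{-u[\mu_1]})^+\big)^2\big]\Big|\le4\,(\mu_1-\mu_2)^+(\Omega). \tag{3}$$
2. *$u[\rho_n*\mu]\to u[\mu]$ in $L^1(\Omega)$.*
3. *If $\mu$ is diffuse, then $u[\mu]$ is a solution. On $\mathcal H$-null sets, $s=\mu$. On a rectifiable set where $\mu=m\mathcal H$,*
$$s=\big(m-2-|u^r-u^\ell|\big)^+\mathcal H .$$

Estimate (3) is new even for smooth data. It contains the comparison principle, and by Sobolev's inequality it gives
$$\|e^{-u[\mu_1]}-e^{-u[\mu_2]}\|_{L^{2N/(N-1)}}\le C_N\,|\mu_1-\mu_2|(\Omega)^{1/2}.$$

Section 8 shows that diffuseness cannot be dropped from A.1, and that neither strictness nor the lower bound can be dropped from A.2. We do not know whether uniform diffuseness is needed in A.2.

**Ideas taken from elsewhere.** The weight $e^{-u}$ comes from [MS, LS2]. Rescaling to a strict supersolution and working near the maximum of the difference comes from [HI]. The measure $\mu-s$ is analogous to the reduced measure of [BMP]. Condition (R1) corresponds to a one-sided pairing as in [CDM]. Isoperimetric conditions on measures, the threshold density $2$, and semicontinuity results related to Lemma 3 appear in [S, FS].

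## 2. Preliminaries

For $v\in BV(\Omega)$ put $\|v\|=|Dv|(\Omega)+\int_{\partial\Omega}|v|\,d\mathcal H$. This is the total variation of the zero extension of $v$. It is lower semicontinuous in $L^1$ and controls the $L^{N/(N-1)}$ norm.

We identify $v$ with its precise representative, which is finite $\mathcal H$-a.e. and equals the mean of the two traces on $J_v$. "Rectifiable" means countably $\mathcal H$-rectifiable. The *density* of a measure on an $\mathcal H$-$\sigma$-finite set is the density of its absolutely continuous part with respect to $\mathcal H$ there.

We use the following published facts. In (F2)–(F4), $z\in\mathcal Z$ and $v,w\in BV\cap L^\infty$.

**(F1)** [AFP, §3.9] Off $J_v$, the measure $|Dv|$ vanishes on $\mathcal H$-$\sigma$-finite sets, and on $v^{-1}(Z)$ for Lebesgue null $Z\subset\mathbb R$.

**(F2)** [A, CF, C] One has $|\operatorname{div}z|\ll\mathcal H$, and
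$$\operatorname{div}(vz)=v\operatorname{div}z+(z,Dv),\qquad |(z,Dv)|\le|Dv|,\qquad |\operatorname{div}(vz)(\Omega)|\le\int_{\partial\Omega}|v|\,d\mathcal H .$$
The pairing is bilinear. It equals $z\cdot Dv$ if $z$ is continuous or $v\in W^{1,1}$.

**(F3)** [CD, §4] Off $J_v\cup J_w$, for Lipschitz $g$,
$$(z,Dg(v))=g'(v)(z,Dv),\qquad (z,D(vw))=v(z,Dw)+w(z,Dv).$$

**(F4)** [ACM; CD, §§2–3] On an oriented rectifiable set, the normal traces satisfy $|z^\ell|,|z^r|\le1$, and
$$-\operatorname{div}z=(z^\ell-z^r)\mathcal H,\qquad (vz)^\ell=v^\ell z^\ell,\qquad (vz)^r=v^rz^r .$$
Reversing the orientation replaces $(z^\ell,z^r)$ by $(-z^r,-z^\ell)$.

If $z$ calibrates $u$ off $J_u$ and $g$ is bounded and Lipschitz, then
$$(z,Dg(u))=g'(u)|Du|\quad\text{off }J_u. \tag{4}$$
This follows from (F3), since $g(T_ku)\to g(u)$ in the $BV$ norm.

**Lemma 3.**

(a) *If $\beta$ is uniformly diffuse, then for each $\eta>0$ there is $C_\eta$ such that $\int|v|\,d\beta\le\eta\|v\|+C_\eta\|v\|_{L^1}$ for all $v\in BV(\Omega)$.*

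(b) *If $\mu$ is diffuse, $(v_n)$ is bounded in $BV\cap L^\infty$, and $v_n\to v$ in $L^1$, then $\int v_n\,d\mu\to\int v\,d\mu$.*

(c) *If $\mu$ is diffuse and $\mu(E)\ge-\theta P(E)$ for all $E\subset\Omega$ of finite perimeter, then $\int v\,d\mu\ge-\theta\|v\|$ for all $0\le v\in BV\cap L^\infty$.*

*Proof.* (a) The Meyers–Ziemer inequality [MZ] states that $\int|v|\,d\beta\le C_NL\,|Dv|(\mathbb R^N)$ if $\beta(B_r(x))\le Lr^{N-1}$ for all balls. Given $L>0$, the restriction of our $\beta$ to any sufficiently small ball has this property. Take a finite smooth partition of unity $(\varphi_i)$ on $\overline\Omega$ subordinate to such balls. Apply the inequality to each $\varphi_iv$ and sum.

(b) For $t>0$, the set where $\limsup_{r\to0}r^{1-N}|\mu|(B_r(x))>t$ has finite $\mathcal H$ measure [AFP, Theorem 2.56]. It is therefore $|\mu|$-null. By Egorov's theorem, $r^{1-N}|\mu|(B_r(x))\to0$ uniformly on a Borel set $F$ with $|\mu|(\Omega\setminus F)<\eta$. The restriction of $|\mu|$ to $F$ is uniformly diffuse. By (a),
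$$\int|v_n-v|\,d|\mu|\le C\eta+C_\eta\|v_n-v\|_{L^1}.$$
Let $n\to\infty$ and then $\eta\to0$.

(c) The function $v$ is approximately continuous $|\mu|$-a.e., so $\int v\,d\mu=\int_0^\infty\mu(\{v>t\})\,dt$. Apply the coarea formula. ∎

## 3. Proof of Theorem A.1

If a solution exists, then $\mu\ge-\operatorname{div}z$. Integrating the precise representative of $\chi_E$ and using (F2) gives (2).

Conversely, assume (2).

**Approximation.** Let $\Omega_n=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>2/n\}$ and $f_n=\rho_n*\mu$. By Lemma 3(c),
$$\int f_n\varphi=\int\rho_n*\varphi\,d\mu\ge-\int|\nabla\varphi|\qquad\text{for }0\le\varphi\in H^1_0(\Omega_n). \tag{5}$$

For $g\in L^2(\Omega_n)$, let $\mathcal Tg$ be the minimizer in $H_0^1(\Omega_n)$ of
$$\int\Big(\frac1{2n}|\nabla u|^2+|\nabla u|-gu\Big).$$
By strong convexity, $\mathcal T$ is Lipschitz from $H^{-1}$ to $H^1_0$. Hence $v\mapsto\mathcal T(f_n-|\nabla v^+|)$ is continuous and compact on $H_0^1(\Omega_n)$.

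Suppose that $v=tu$ with $0<t\le1$ and $u=\mathcal T(f_n-|\nabla v^+|)$. Testing with $u$ gives $\frac1n\int|\nabla u|^2\le\int f_nu$, which bounds $v$ independently of $t$. Schaefer's theorem therefore gives a fixed point $u_n$. Its Euler–Lagrange equation is
$$-\operatorname{div}\big(z_n+\tfrac1n\nabla u_n\big)+|\nabla u_n^+|=f_n,\qquad |z_n|\le1,\quad z_n\cdot\nabla u_n=|\nabla u_n| .$$

Test with $u_n^-=\max(-u_n,0)$ and use (5):
$$-\int|\nabla u_n^-|-\frac1n\int|\nabla u_n^-|^2=\int f_nu_n^-\ge-\int|\nabla u_n^-| .$$
Thus $u_n\ge0$. Testing with $v_n=1-e^{-u_n}$ now gives
$$\int|\nabla u_n|\le\int f_nv_n=\int\rho_n*v_n\,d\mu\le|\mu|(\Omega). \tag{6}$$

**Passage to the limit.** Extend $u_n$ and $z_n$ by zero. Along a subsequence, $u_n\to u\ge0$ in $L^1$, $z_n\rightharpoonup z$ weakly\* in $L^\infty$, and $|\nabla u_n|\,dx\rightharpoonup\sigma$ as measures on $\overline\Omega$. Since $\frac1n\nabla u_n\to0$ in $L^1$, and by lower semicontinuity,
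$$-\operatorname{div}z+\sigma=\mu\ \text{ and }\ \sigma\ge|Du|\ \text{ in }\Omega,\qquad \sigma(\partial\Omega)\ge\int_{\partial\Omega}u\,d\mathcal H. \tag{7}$$
In particular $z\in\mathcal Z$, and $\sigma\ll\mathcal H$ in $\Omega$.

Let $w$ be the precise representative of $e^{-u}$, and let $v=1-w$. By (6) and Lemma 3(b), $\sigma(\overline\Omega)\le\int v\,d\mu$. Inserting (7) and using (F2), we get
$$\int_\Omega w\,d\sigma+\sigma(\partial\Omega)\le\int_\Omega(z,Dv)+\int_{\partial\Omega}(1-e^{-u})\,d\mathcal H. \tag{8}$$
On the other hand,
$$(z,Dv)\le|Dv|\le w|Du|\le w\sigma\ \text{ in }\Omega,\qquad \int_{\partial\Omega}(1-e^{-u})\le\int_{\partial\Omega}u\le\sigma(\partial\Omega). \tag{9}$$
Here $|Dv|=w|Du|$ off $J_u$. On $J_u$ the inequality between the densities is strict, because
$$e^{-t_0}-e^{-t_1}<\tfrac12(e^{-t_0}+e^{-t_1})(t_1-t_0)\qquad\text{for }t_0<t_1 .$$

By (8), every inequality in (9) is an equality. Hence $D^ju=0$ and $u|_{\partial\Omega}=0$. Since $w>0$ $\mathcal H$-a.e., we also have $\sigma=|Du|$. Finally $(z,Dv)=|Dv|$, and $T_ku$ is a nondecreasing Lipschitz function of $v$. By (F3), $z$ calibrates $u$. ∎

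## 4. Two inequalities of Kato type

Let $U,V\in BV(\Omega)$ be bounded below, and calibrated off $J=J_U\cup J_V$ by $z_1,z_2\in\mathcal Z$ respectively. For $\delta>0$ put
$$\nu_1=-\operatorname{div}z_1+|DU|,\qquad \nu_2=-\operatorname{div}z_2+|DV|,$$
$$a=e^{-U},\quad b=e^{-V},\quad h=(b-a)^+,\quad q=(b^2-a^2)^+,\quad S=\min(h/\delta,1),$$
$$X=S\,(bz_2-az_1),\qquad Y=4bX+q\,(z_2-z_1).$$

**Lemma 4.** *Off $J$,*
$$-\operatorname{div}X\ge S\,(b\nu_2-a\nu_1)-\chi_{\{0<h<\delta\}}|Da|. \tag{10}$$
*If in addition $U,V\ge0$, and $\nu_2\ge0$ off $J$, then off $J$*
$$|D(h^2)|\le-\operatorname{div}Y+4(\nu_1-\nu_2)^++4\chi_{\{0<h<\delta\}}(|Da|+|Db|). \tag{11}$$
*The same statements hold a.e. for Lipschitz functions $U,V,z_1,z_2$ on an interval with $|z_i|\le1$, $z_1U'=|U'|$ and $z_2V'=|V'|$.*

*Proof.* We compute off $J$; the one-dimensional computation is identical. By (4), $(z_1,Da)=-|Da|=-a|DU|$, so $-\operatorname{div}(az_1)=a\nu_1$. The same holds for $b$, $z_2$ and $\nu_2$. By (F3),
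$$-\operatorname{div}X=S(b\nu_2-a\nu_1)-\frac1\delta\chi_{\{0<h<\delta\}}\big[b(z_2,D(b-a))-a(z_1,D(b-a))\big].$$
The bracket is at most $(b-a)(|Da|-|Db|)$. This proves (10).

Next, $b(z_2,Db)-a(z_1,Db)\le-(b-a)|Db|$, and therefore
$$-\operatorname{div}(bX)\ge-b\operatorname{div}X+Sh|Db| .$$
Using (10), $\nu_2\ge0$ and $h\le b\le1$, we obtain
$$-\operatorname{div}(bX)\ge h|Db|-abS(\nu_1-\nu_2)-\chi_{\{0<h<\delta\}}(|Da|+|Db|). \tag{12}$$

Also,
$$(z_1-z_2,Dq)=2\chi_{\{b>a\}}\big[b\big(|Db|+(z_1,Db)\big)+a\big(|Da|+(z_2,Da)\big)\big]\ge0 .$$
Since $2ah\le q\le2bh$, it follows that
$$-\operatorname{div}(q(z_2-z_1))\ge q(\nu_2-\nu_1)+q(|DU|-|DV|)\ge q(\nu_2-\nu_1)+2h|Da|-2h|Db| .$$

Add four times (12) to this inequality. Then (11) follows from $|D(h^2)|\le2h(|Da|+|Db|)$ and $0\le4abS+q\le4$. The last bound holds because
$$4ab+b^2-a^2=4b^2-(b-a)(3b-a)\le4\quad\text{for }0\le a\le b\le1.\qquad∎$$

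Suppose now that $D^jU=D^jV=0$ and $U\le V$ on $\partial\Omega$. Then $\operatorname{div}X(\Omega)=0$ by (F2). Integrating (10) and letting $\delta\to0$ gives
$$\int h\,d\nu_2+\int_{\{U>V\}}a\,d(\nu_2-\nu_1)\le0. \tag{13}$$

## 5. Proof of Theorem A.2 and A.3

For signed data, the first term of (13) has no sign. We compensate by reparametrizing both functions. The reparametrization is strong near the levels at which either function has a plateau, and weak elsewhere.

### 5.1. Common setup

Let $\mu_1\le\mu_2$ be diffuse. Let $u_1$ be a subsolution for $\mu_1$, and let $u_2$ be a supersolution for $\mu_2$ that is bounded below. We want to show that $u_1\le u_2$. Each $T_ku_1$ is a subsolution with the same field, so we may assume that $u_1$ is bounded.

Fix $0<\varepsilon<\vartheta<1$. The set
$$Z=\{t\in\mathbb R:\ |\{u_1=t\}|+|\{u_2=t\}|>0\}$$
is countable. Choose an open set $O\supset Z$ with $|O|<\varepsilon$, and define
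$$c=\varepsilon+(\vartheta-\varepsilon)\chi_O,\qquad U=\int_0^{u_1}\frac{dt}{1+c(t)},\qquad V=\int_0^{u_2}\frac{dt}{1-c(t)} .$$
As $\varepsilon\to0$ with $\vartheta$ fixed, $U\to u_1$ and $V\to u_2$ a.e. It therefore suffices to prove $U\le V$.

By (4), the original fields calibrate $U$ and $V$. We have $U\le0\le V$ on $\partial\Omega$, and the chain rule gives
$$\nu_1\le\mu_1-c(u_1)|DU|,\qquad \nu_2\ge\mu_2+c(u_2)|DV| .$$

Suppose, for a contradiction, that $M=\operatorname{ess\,sup}(U-V)>0$. This number is finite. For $0<\delta<\min(M,1)$ set
$$a=e^{-U+M-\delta},\quad b=e^{-V},\quad h_\delta=(b-a)^+,$$
$$A_\delta=\{U-V>M-\delta\},\qquad \tau_\delta=\chi_{A_\delta}(|Da|+|Db|).$$
The function $h_\delta$ is not identically zero, has zero trace, and satisfies $|Dh_\delta|\le\tau_\delta$. Also $a\ge e^{-\delta}b$, so $h_\delta\le\delta b$.

Apply (13) to $U-M+\delta$ and $V$. With $\kappa=\min(c(u_1),c(u_2))\ge\varepsilon$, we obtain
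$$e^{-\delta}\int\kappa\,d\tau_\delta+\int_{A_\delta}a\,d(\mu_2-\mu_1)\le-\int h_\delta\,d\mu_2. \tag{14}$$

### 5.2. Proof of A.2

**Step 1: there is $\theta\in(0,1)$ such that $\mu(E)\ge-\theta P(E)$ for all $E$.** Otherwise there are sets $E_n$ of positive measure with $\mu(E_n)<-(1-\frac1n)P(E_n)$. For $n\ge2$, Lemma 3(a) gives
$$\tfrac12P(E_n)\le\mu^-(E_n)\le\tfrac14P(E_n)+C|E_n| .$$
So the perimeters are bounded, and the isoperimetric inequality bounds $|E_n|$ away from zero. A subsequence converges in $L^1$ to a set $E$ with $|E|>0$. Lemma 3(b) and lower semicontinuity give $\mu(E)\le-P(E)$, contrary to the hypothesis.

We now use §5.1 with $\mu_1=\mu_2=\mu$ and $\theta<\vartheta<1$. The constants below do not depend on $\delta$.

**Step 2: the maximum is attained on a set of positive measure.** Apply Lemma 3(a) to $\mu^-$ with $\eta=\varepsilon/(2e)$. Then (14) gives
$$\tau_\delta(\Omega)\le C\int h_\delta\,dx\le C\delta. \tag{15}$$
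Sobolev's inequality gives $0<\int h_\delta\,dx\le C|A_\delta|^{1/N}\tau_\delta(\Omega)$. Together with (15), this bounds $|A_\delta|$ away from zero. Hence $A=\{U-V=M\}$ has positive measure.

The functions $\psi_\delta=h_\delta/\delta$ are bounded in $BV\cap L^\infty$. They converge a.e. to $\psi=b\chi_A\not\equiv0$. By (14) and Lemma 3(b),(c),
$$\limsup_{\delta\to0}\frac1\delta\int\kappa\,d\tau_\delta\le-\int\psi\,d\mu\le\theta\|\psi\|. \tag{16}$$

**Step 3: localization in the values of $u_1$ and $u_2$.** Let $I,I'\subset\mathbb R$ be open, and let $B=\{u_1\in I,\ u_2\in I'\}$. We claim that
$$\|\chi_B\psi\|\le\liminf_{\delta\to0}\frac{\tau_\delta(B)}\delta. \tag{17}$$

Take Lipschitz functions $0\le\eta_1\le\chi_I$ and $0\le\eta_2\le\chi_{I'}$, and put $\varphi=\eta_1(u_1)\eta_2(u_2)$. The product rule gives
$$\|\varphi\psi_\delta\|\le\frac{\tau_\delta(B)}\delta+C_\varphi\,(|Du_1|+|Du_2|)(A_\delta).$$
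On $A_\delta$ we have $b>a\ge e^{-\sup U}$. The last term is therefore at most $C\tau_\delta(\Omega)$, which tends to $0$ by (15). Let $\delta\to0$, and then let $\eta_1\uparrow\chi_I$ and $\eta_2\uparrow\chi_{I'}$. Lower semicontinuity gives (17).

**Step 4: $u_1,u_2\in Z$ a.e. on $A$.** Fix $i\in\{1,2\}$, and define a finite measure on $\mathbb R$ by
$$\pi(I)=\int_{\{u_i\in I\}}\psi^{N/(N-1)}dx .$$
For disjoint open intervals $I_1,\dots,I_n$, Sobolev's inequality, (17) and (15) give
$$\sum_{j=1}^n\pi(I_j)^{1-1/N}\le C,$$
with $C$ independent of the intervals.

Suppose that the nonatomic part of $\pi$ has mass $p>0$. Then for every $n$ we can choose the intervals with $\pi(I_j)\ge p/n$. This gives $n^{1/N}p^{1-1/N}\le C$ for all $n$, which is impossible. So $\pi$ is purely atomic, and its atoms lie in $Z$.

**Step 5: conclusion.** Take $I=I'=O$ in (17). Then $\chi_B\psi=\psi$ a.e. by Step 4, and $\kappa=\vartheta$ on $B$. So (16) and (17) give $\vartheta\|\psi\|\le\theta\|\psi\|$. This contradicts $\psi\not\equiv0$ and proves the comparison. Existence follows from A.1. ∎

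### 5.3. Proof of A.3

Let $\lambda_1>\lambda_2\ge0$, and use §5.1 with $\mu_i=\mu^+-\lambda_i\mu^-$ and $\vartheta=\frac12$. Since $h_\delta\le(e^\delta-1)a\chi_{A_\delta}$, (14) gives
$$\varepsilon e^{-\delta}\tau_\delta(\Omega)\le\big[\lambda_2(e^\delta-1)-(\lambda_1-\lambda_2)\big]\int_{A_\delta}a\,d\mu^- .$$
For small $\delta$ this forces $\tau_\delta=0$, and hence $h_\delta\equiv0$, a contradiction. Thus every solution for $\lambda_1$ lies below every solution for $\lambda_2$ that is bounded below.

Fix a ball $B\subset\Omega$ with rational centre and radius. For each $\lambda$ admitting solutions bounded below, consider the open interval between the infimum and the supremum of $\int_Bu$ over those solutions. These intervals are pairwise disjoint, so only countably many are nonempty. There are countably many balls $B$, and the integrals over them determine $u$. ∎

## 6. Relaxed solutions: uniqueness and stability

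To handle jumps, we replace each one by an exact one-dimensional solution. A *profile with datum $m\ge0$* is a pair $(\Phi,Q)$ of Lipschitz functions on $[0,1]$ such that
$$\Phi\ge0,\qquad|Q|\le1,\qquad Q\Phi'=|\Phi'|,\qquad -Q'+|\Phi'|=m\quad\text{a.e.}$$

**Lemma 5.** *Let $u$ be a relaxed solution with field $z$, and let $\Sigma\subset\Omega$ be an oriented rectifiable set. Let $m$ and $\tilde s$ be the densities of $\mu$ and $s$ on $\Sigma$. Then, at $\mathcal H$-a.e. point of $\Sigma$,*
$$\tilde s=(m-2-|u^r-u^\ell|)^+, \tag{18}$$
*and there is a profile with datum $m$ joining $(u^\ell,z^\ell)$ to $(u^r,z^r)$. It can be chosen to depend measurably on the point.*

*Proof.* By (F4),
$$m=z^\ell-z^r+|u^r-u^\ell|+\tilde s. \tag{19}$$
By (R1), $u^\ell<u^r$ implies $z^\ell=1$, and $u^\ell>u^r$ implies $z^r=-1$.

We claim that $\tilde s>0$ implies $z^\ell=1$ and $z^r=-1$. Up to a null set, $\Sigma$ is covered by countably many Lipschitz graphs $\Gamma=\partial G$, where $G$ is an epigraph with inner normal $\xi$. For a constant unit vector $\mathbf e$, the field $\zeta=(1-2\chi_G)\mathbf e$ lies in $\mathcal Z$, and $-\operatorname{div}\zeta$ has density $2\mathbf e\cdot\xi$ on $\Gamma$. Using saturation for a countable dense set of vectors $\mathbf e$ gives $z^\ell-z^r\ge2$ a.e. on $K\cap\Gamma$. This proves the claim, and (18) then follows from (19).

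Put $T=\max(u^\ell,u^r)+\tilde s/2$, and consider the polygonal path
$$(u^\ell,z^\ell)\to(T,z^\ell)\to(T,z^r)\to(u^r,z^r).$$
If the first segment is nontrivial, then $z^\ell=1$. If the third is nontrivial, then $z^r=-1$. If both are trivial, then $z^\ell-z^r=m\ge0$. In all cases $z^\ell\ge z^r$. By (19) the path has length $m$. Its parametrization with constant speed is the required profile. ∎

**Proof of (3).** Let $U$ and $V$ be any relaxed solutions for $\mu_1$ and $\mu_2$, with fields $z_i$, defects $s_i$ and sets $K_i$. We use the notation of §4, so that $\nu_i=\mu_i-s_i$.

On $K_2\setminus J$, both $|DU|$ and $|DV|$ vanish by (F1). Saturation of $z_2$, tested with $\zeta=0$ and $\zeta=z_1$, gives $\nu_2\ge0$ and $\nu_2\ge\nu_1$ there. Off $K_2$ we have $\nu_2=\mu_2$ and $\nu_1\le\mu_1$. Hence
$$\nu_2\ge0\quad\text{and}\quad(\nu_1-\nu_2)^+\le(\mu_1-\mu_2)^+\qquad\text{off }J .$$
By (11), as $\delta\to0$,
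$$|D(h^2)|(\Omega\setminus J)\le-\operatorname{div}Y(\Omega\setminus J)+4(\mu_1-\mu_2)^+(\Omega\setminus J)+o(1). \tag{20}$$

Now orient $J$, and let $m_i$ be the density of $\mu_i$ on it. At a.e. $x\in J$, apply the one-dimensional form of (11) to the two profiles given by Lemma 5, and integrate over $[0,1]$. By (F4), the endpoint values of the one-dimensional $Y$ are the normal traces $Y^\ell$ and $Y^r$. Therefore
$$|(h^r)^2-(h^\ell)^2|\le Y^\ell-Y^r+4(m_1-m_2)^++4R_\delta(x).$$
Here $R_\delta(x)=\int_0^1\chi_{\{0<h<\delta\}}(|a'|+|b'|)$ is computed along the profiles. It is at most $m_1+m_2$ and tends to $0$ with $\delta$.

Integrating over $J$ and using dominated convergence gives (20) with $J$ in place of $\Omega\setminus J$. Add the two inequalities. The functions $S$ and $q$ have zero trace, so $\operatorname{div}Y(\Omega)=0$ by (F2). Letting $\delta\to0$ proves (3). ∎

**Uniqueness and B.3.** If $\mu_1=\mu_2$, then (3) and the zero trace give $h=0$. By symmetry, $U=V$.

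The inequality $(\nu_1-\nu_2)^+\le(\mu_1-\mu_2)^+$ and its symmetric version give $s_1=s_2$ off $J$. On $J$, the densities of $s_1$ and $s_2$ agree by (18). On $\mathcal H$-null sets every defect equals the datum, because $\operatorname{div}z$ and $|Du|$ vanish there. So $s_1=s_2$.

If $\mu\ge0$ is diffuse, the nonnegative solution from A.1 is a relaxed solution, hence the only one. Together with (18), this proves B.3.

## 7. Relaxed solutions: existence and convergence

Let $\mu\ge0$ be finite and $f_n=(\rho_n*\mu)|_\Omega$. By A.1 there are solutions $u_n\ge0$ with data $f_n$ and fields $z_n$. Put $w_n=e^{-u_n}$. By (4) and (F2),
$$-\operatorname{div}(w_nz_n)=w_nf_n,\qquad |Du_n|(\Omega)=\int_\Omega(1-w_n)f_n\le\mu(\Omega). \tag{21}$$

Take any subsequence along which $u_n\to u$ in $L^1$ and a.e., $z_n\rightharpoonup z$ weakly\*, and $|Du_n|\rightharpoonup\sigma$ on $\overline\Omega$. Then (7) holds, so $s=\sigma-|Du|\ge0$ in $\Omega$. We show that $u$ is a relaxed solution. By uniqueness this also proves B.2, and completes the proof of Theorem B. Write $w=e^{-u}$.

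**Step 1: the boundary condition.** The measures $w_nf_n\,dx\le f_n\,dx$ are tight in $\Omega$. So (21) gives $\sigma(\overline\Omega)=\mu(\Omega)+\operatorname{div}(wz)(\Omega)$. By (7), $\sigma(\Omega)=\mu(\Omega)+\operatorname{div}z(\Omega)$. Subtracting,
$$\int_{\partial\Omega}u\le\sigma(\partial\Omega)=-\operatorname{div}((1-w)z)(\Omega)\le\int_{\partial\Omega}(1-e^{-u}).$$
Hence $u$ has zero trace.

**Step 2: the diffuse part.** Among the $\mathcal H$-$\sigma$-finite Borel sets containing $J_u$, choose a set $F$ of maximal $\mu$-measure. The restriction $\mu_d$ of $\mu$ to $\Omega\setminus F$ is diffuse. For $0\le\varphi\in C_c^\infty(\Omega)$, Lemma 3(b) gives
$$\int\varphi w_nf_n\ge\int\rho_n*(\varphi w_n)\,d\mu_d\longrightarrow\int\varphi w\,d\mu_d .$$
Thus $-\operatorname{div}(wz)\ge w\mu_d$. Off $F$ we have $-\operatorname{div}z=\mu_d-\sigma$, so
$$w\sigma\le-(z,Dw)\le|Dw|=w|Du|\le w\sigma\qquad\text{off }F .$$

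Since $\sigma\ll\mathcal H$ off $F$ and $w>0$ $\mathcal H$-a.e., the defect $s$ is concentrated on $F$. Moreover $(z,Dw)=-|Dw|$ off $F$, and both sides vanish on $F\setminus J_u$. By (F3), $z$ calibrates $u$ off $J_u$.

From now on, $m$ and $\tilde s$ denote the densities of $\mu$ and $s$ on $F$.

**Step 3: the trace on the lower side of a jump.** Let $\zeta\in\mathcal Z$ and $\Lambda>1$ satisfy $c_0:=1-\|\zeta\|_\infty-1/\Lambda\ge0$. Put $\zeta_n=\rho_n*\zeta$ and $\gamma_n=e^{-\Lambda u_n}\le1$. On compact subsets of $\Omega$, for large $n$,
$$\begin{aligned}-\operatorname{div}(\gamma_n(z_n-\zeta_n))&=\gamma_n\,\rho_n*(\mu+\operatorname{div}\zeta)+\big(1-\tfrac1\Lambda\big)|D\gamma_n|+\zeta_n\cdot D\gamma_n\\&\ge-\rho_n*(\mu+\operatorname{div}\zeta)^-+c_0|D\gamma_n| .\end{aligned}$$
Passing to the limit,
$$-\operatorname{div}\big(e^{-\Lambda u}(z-\zeta)\big)\ge-(\mu+\operatorname{div}\zeta)^-+c_0|De^{-\Lambda u}|. \tag{22}$$

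Take $\zeta=0$ and compare densities on $J_u$, oriented so that $u^\ell<u^r$:
$$z^\ell-e^{-\Lambda(u^r-u^\ell)}z^r\ge\big(1-\tfrac1\Lambda\big)\big(1-e^{-\Lambda(u^r-u^\ell)}\big).$$
Letting $\Lambda\to\infty$ through integers gives $z^\ell=1$. This proves (R1).

**Step 4: saturation off the jump set.** Fix $\zeta\in\mathcal Z$. Let $d$ and $d'$ be the densities of $-\operatorname{div}z$ and $-\operatorname{div}\zeta$ on $F\setminus J_u$. On that set $\tilde s=m-d$.

Apply (22) to $t\zeta$, with rational $t\in[0,1)$ and $\Lambda$ large. By (F1) and (F2), a.e. on $F\setminus J_u$,
$$e^{-\Lambda u}(d-td')\ge-(m-td')^- .$$
So $td'\le m$ implies $td'\le d$. The choice $t=0$ gives $d\ge0$. If $d<m$ and $d<d'$, then some rational $t\in[0,1)$ satisfies $d<td'\le m$, which is impossible. Therefore $d\ge d'$ a.e. on $\{\tilde s>0\}\setminus J_u$.

**Step 5: saturation on the jump set.** We show that $z^r=-1$ a.e. on $J_u\cap\{\tilde s>0\}$, by comparing $u_n$ with a mollified profile. It suffices to work on a Lipschitz graph $\Gamma=\partial G$, oriented by the inner normal $\xi$ of $G$, at points where $u^\ell<u^r$. Let $\omega$ be the restriction of $\mathcal H$ to $\Gamma$, so that $D\chi_G=\xi\omega$.

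Fix rationals $0\le t_0<t_1$ and $p\in(-1,1)$, and a unit vector $\mathbf e$ from a countable dense set. Let $(\Phi,Q)$ be the profile
$$(t_0,1)\to(t_1,1)\to(t_1,p),$$
whose datum is $m_0=t_1-t_0+1-p$. Define
$$\Phi_n=\Phi(\rho_n*\chi_G),\qquad\zeta_n=Q(\rho_n*\chi_G)\,\mathbf e .$$
We have $\Phi'\ge0\ge Q'$, $Q\Phi'=\Phi'$ and $|\nabla(\rho_n*\chi_G)|\le\rho_n*\omega$. Hence
$$-\operatorname{div}\zeta_n+|\nabla\Phi_n|\le m_0\,\rho_n*\omega,\qquad 0\le|\nabla\Phi_n|-\zeta_n\cdot\nabla\Phi_n\le m_0\,\rho_n*\big((1-\mathbf e\cdot\xi)\omega\big). \tag{23}$$

Put $a=e^{-\Phi_n}\le1$, $y=(\Phi_n-u_n)^+$ and $h=(w_n-a)^+=a(e^y-1)$. Then $0\le ay\le h\le1$. By (F2), (F3) and (4),
$$-\operatorname{div}(hz_n)=hf_n+a\chi_{\{y>0\}}\big(|Du_n|-z_n\cdot\nabla\Phi_n\big),$$
$$\operatorname{div}(ay\zeta_n)\ge-ay\big(-\operatorname{div}\zeta_n+|\nabla\Phi_n|\big)+a\chi_{\{y>0\}}\big(\zeta_n\cdot\nabla\Phi_n-|Du_n|\big).$$
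Adding these and using (23), we get
$$-\operatorname{div}(hz_n-ay\zeta_n)\ge-\rho_n*\big[(m_0\omega-\mu)^++m_0(1-\mathbf e\cdot\xi)\omega\big].$$
In the limit,
$$-\operatorname{div}W\ge-(m_0\omega-\mu)^+-m_0(1-\mathbf e\cdot\xi)\omega,$$
where
$$W=\big(e^{-u}-e^{-\Phi(\chi_G)}\big)^+z-e^{-\Phi(\chi_G)}\big(\Phi(\chi_G)-u\big)^+Q(\chi_G)\,\mathbf e .$$

Take densities on $\Gamma$. The resulting inequality holds at a.e. point, simultaneously for all the countably many parameters. Suppose that at such a point $t_0\le u^\ell$, $t_1>u^r$ and $m_0\le m$. Then $W^\ell=0$, so $W^r\le m_0(1-\mathbf e\cdot\xi)$. Letting $\mathbf e\to\xi$ yields
$$(e^{t_1-u^r}-1)\,z^r\le(t_1-u^r)\,p. \tag{24}$$

Now suppose that $\tilde s>0$ and $z^r>-1$. By Step 3, $m=1-z^r+u^r-u^\ell+\tilde s$. Choose a rational $p\in(-1,z^r)$ with $z^r-p<\tilde s$. Then $m_0<m$ whenever $t_0\le u^\ell$ and $t_1>u^r$ are close enough to $u^\ell$ and $u^r$. Divide (24) by $t_1-u^r$ and let $t_1\downarrow u^r$. This gives $z^r\le p$, a contradiction.

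Thus $-\operatorname{div}z$ has density $2$ on $J_u\cap\{\tilde s>0\}$. By (F4) this is the largest possible value, so $z$ is saturated there.

**Conclusion.** Let $K$ be the union of $\{x\in F:\tilde s>0\}$ and an $\mathcal H$-null set carrying the singular part of $s$. The defect is concentrated on $K$. Saturation is trivial on null sets, so Steps 4 and 5 give (R2). ∎

## 8. Sharpness and examples

**(a) Diffuse measures are the exact class for Definition 1.** *For a finite measure $\mu\ge0$, problem (1) with datum $t\mu$ has a solution for every $t>0$ if and only if $\mu$ is diffuse.*

Sufficiency is A.1. If $\mu$ is not diffuse, there is a compact set $K\subset\Omega$ with $\mathcal H(K)<\infty$ and $\mu(K)>0$. For each small $\delta$, cover $K$ by finitely many balls centred on $K$, with radii $r_i<\delta$ and $\sum r_i^{N-1}\le C$. Let $\varphi_\delta$ be the maximum of the standard cutoff functions of these balls. Then $\int|\nabla\varphi_\delta|\le C'$, and $\varphi_\delta\to\chi_K$ pointwise. Testing the equation with $\varphi_\delta$ and using (F1) gives
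$$t\mu(K)\le C'+|Du|(K)=C'.$$
This fails for large $t$.

**(b) The lower bound in A.2 is needed.** In $B_1$ with $\mu=0$, both $0$ and $(N-1)\log|x|$ are solutions, the latter with $z=x/|x|$. This is the phenomenon studied in [ADS]. The proof in [LS2] excludes it by treating $e^{-u}$ as bounded.

**(c) Strictness in A.2 is needed, even for bounded data.** Let $\Omega=B_3$, with $f=-N$ in $B_1$ and $f=N+1$ elsewhere. Fix any $r_1\in[1,1+\frac1{N+1}]$. Define a continuous radial function $u$ with $u(3)=0$, and a field $z=Q(r)x/r$, as follows.

| Interval | $Q$ | $u'$ |
|---|---|---|
| $[0,1]$ | $r$ | $0$ |
| $[1,r_1]$ | $1$ | $N+1+\frac{N-1}r$ |
| $[r_1,r_2]$ | solves $Q'=-(N+1)-\frac{N-1}rQ$, $Q(r_1)=1$ | $0$ |
| $[r_2,3]$ | $-1$ | $\frac{N-1}r-(N+1)$ |

Here $r_2$ is the first radius at which $Q=-1$. Since $Q'\le-2$ on the third interval, $r_2\le r_1+1$.

The field $z$ is Lipschitz, $|Q|\le1$, $Qu'=|u'|$, and $-Q'-\frac{N-1}rQ+|u'|=f$. Moreover
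$$u(0)\ge2(2-r_1)-2N(r_1-1)\ge0 .$$
Varying $r_1$ gives a continuum of nonnegative Lipschitz solutions. Condition (2) holds by A.1, with equality for $E=B_1$.

**(d) Jumps and defects both occur.** Let $\Omega=B_2$.

* If $\mu=m\mathcal H$ on $\partial B_1$ with $m>1$, then $u[\mu]=(m-1)\chi_{B_1}$ and $s=0$. The field is $0$ in $B_1$ and $-x/|x|^N$ outside.
* If $\mu=m\mathcal H$ on $\{x_N=0\}\cap\Omega$, then $u[\mu]=0$ and $s=(m-2)^+\mathcal H$ on that set. The field is $-\min(m/2,1)\operatorname{sign}(x_N)\mathbf e_N$.

## References

[A] G. Anzellotti, *Pairings between measures and bounded functions and compensated compactness*, Ann. Mat. Pura Appl. 135 (1983).

[ACM] L. Ambrosio, G. Crippa, S. Maniglia, *Traces and fine properties of a BD class of vector fields and applications*, Ann. Fac. Sci. Toulouse Math. 14 (2005).

[ADS] B. Abdellaoui, A. Dall'Aglio, S. Segura de León, *Multiplicity of solutions to elliptic problems involving the 1-Laplacian with a critical gradient term*, Adv. Nonlinear Stud. 17 (2017).

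[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford, 2000.

[B] F. Balducci, *Existence of solutions for 1-Laplacian problems with singular first order terms*, arXiv:2502.03050.

[BMP] H. Brezis, M. Marcus, A. C. Ponce, *Nonlinear elliptic equations with measures revisited*, Ann. of Math. Stud. 163 (2007).

[BOP] F. Balducci, F. Oliva, F. Petitta, *Finite energy solutions for nonlinear elliptic equations with competing gradient, singular and $L^1$ terms*, arXiv:2308.16129.

[C] V. Caselles, *On the entropy conditions for some flux limited diffusion equations*, J. Differential Equations 250 (2011).

[CD] G. Crasta, V. De Cicco, *Anzellotti's pairing theory and the Gauss–Green theorem*, Adv. Math. 343 (2019).

[CDM] G. Crasta, V. De Cicco, A. Malusa, *Pairings between bounded divergence-measure vector fields and BV functions*, Adv. Calc. Var. 15 (2022).

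[CF] G.-Q. Chen, H. Frid, *Divergence-measure fields and hyperbolic conservation laws*, Arch. Ration. Mech. Anal. 147 (1999).

[DS] A. Dall'Aglio, S. Segura de León, *Bounded solutions to the 1-Laplacian equation with a total variation term*, Ric. Mat. 68 (2019).

[FS] E. Ficola, T. Schmidt, *Lower semicontinuity and existence results for anisotropic TV functionals with signed measure data*, arXiv:2404.07631.

[HI] G. Huisken, T. Ilmanen, *The inverse mean curvature flow and the Riemannian Penrose inequality*, J. Differential Geom. 59 (2001).

[LS1] M. Latorre, S. Segura de León, *Elliptic equations involving the 1-Laplacian and a total variation term with $L^{N,\infty}$-data*, Rend. Lincei Mat. Appl. 28 (2017).

[LS2] M. Latorre, S. Segura de León, *Existence and comparison results for an elliptic equation involving the 1-Laplacian and $L^1$-data*, J. Evol. Equ. 18 (2018); arXiv:1607.06653.

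[MOP] A. J. Martínez Aparicio, F. Oliva, F. Petitta, *Existence and classification of solutions for singular 1-Laplacian equations with gradient terms*, arXiv:2610.22027.

[MS] J. M. Mazón, S. Segura de León, *The Dirichlet problem for a singular elliptic equation arising in the level set formulation of the inverse mean curvature flow*, Adv. Calc. Var. 6 (2013).

[MZ] N. G. Meyers, W. P. Ziemer, *Integral inequalities of Poincaré and Wirtinger type for BV functions*, Amer. J. Math. 99 (1977).

[S] T. Schmidt, *Isoperimetric conditions, lower semicontinuity, and existence results for perimeter functionals with measure data*, arXiv:2302.13396.
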